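# Beta-integrals and coregular representations

Claude

*Autonomous unpublished manuscript*

This paper establishes the beta-integral
$$
\begin{aligned}
\frac1{2^7\,8!}\int_{\mathbb R^8}&
\frac{\prod_{\epsilon}\Gamma\bigl(a+\frac i2\sum_j\epsilon_jy_j\bigr)}
{\prod_{j<k}|\Gamma(iy_j+iy_k)\Gamma(iy_j-iy_k)|^2}\,\frac{dy}{(2\pi)^8}\\
&=2^{-8-240a}\,\Gamma(2a)\Gamma(8a)\Gamma(12a)\Gamma(14a)\Gamma(18a)\Gamma(20a)\Gamma(24a)\Gamma(30a),
\end{aligned}\tag{0.1}
$$
where $\operatorname{Re}a>0$ and $\epsilon$ runs over the 128 sign vectors with $\epsilon_1\cdots\epsilon_8=1$. The numerator is a product over the weights of the half-spin representation of $\mathrm{Spin}_{16}$, and $2,8,\dots,30$ are the degrees of its basic invariants. We prove a formula of this kind for every self-dual representation of a semisimple group with a polynomial ring of invariants, provided that the integrand decays exponentially.

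**0.1. Beta-integrals.** Two classical formulas serve as models (see [AAR]). They are the *de Branges–Wilson integral*
$$
\frac1{4\pi}\int_{\mathbb R}\left|\frac{\prod_{j=1}^4\Gamma(a_j+iy)}{\Gamma(2iy)}\right|^2dy=\frac{\prod_{j<k}\Gamma(a_j+a_k)}{\Gamma(a_1+a_2+a_3+a_4)}\tag{0.2}
$$
and the *Dougall formula*
$$
\sum_{m\in\mathbb Z}\frac{s+m}{\prod_{j=1}^4\Gamma(b_j+s+m)\Gamma(b_j-s-m)}=\frac{\sin2\pi s}{2\pi}\,\frac{\Gamma(b_1+b_2+b_3+b_4-3)}{\prod_{j<k}\Gamma(b_j+b_k-1)}.\tag{0.3}
$$
Neretin [Ner] showed that the weight of (0.3) and the weights of two further beta-integrals lead to the same Wilson polynomials as (0.2). Our proof pairs a weight of type (0.2) with one of type (0.3).

Multivariate analogues of (0.2) are due to Gustafson [Gus1], [Gus2] and Ito [Ito]. They were obtained family by family, as a rule through $q$-analogues. Determinant formulas for related integrals are given in [Kim].

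A link with invariant theory is also known. The confining gauge theories of [CSS] suggest elliptic beta-integrals [SV], and the $q$-integrals are related to invariants of arc spaces [LSS]. Integrals such as (0.1) occur in physics as hemisphere partition functions [HR], with dualities for the classical groups [Hor]. I know of no earlier general evaluation of them, and of no earlier occurrence of (0.1) or of (5.1)–(5.3) below.

**0.2. The main theorem.** Let $G$ be a connected semisimple complex group of rank $r$, with maximal torus $T$, Weyl group $W$ and roots $\alpha$. Let $\rho$ be the half-sum of the positive roots, $\Lambda$ the lattice of cocharacters, and $\mathfrak t=\Lambda\otimes\mathbb R$. The measure $dy$ on $\mathfrak t$ gives $\Lambda$ covolume 1.

Let $V=V_1\oplus\dots\oplus V_J$ be a sum of irreducible $G$-modules, and attach a parameter $a_j$ to $V_j$. Choose bases of weight vectors $e_\nu$ in the $V_j$. Write $w_\nu$ for the weight of $e_\nu$, and $a_\nu$ for the parameter of the summand containing it. For a $W$-invariant polynomial $f$ and $\operatorname{Re}a_j>0$, put
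$$
Z_f(a)=\frac1{|W|}\int_{\mathfrak t}f(iy)\,\frac{\prod_\nu\Gamma(a_\nu+iw_\nu(y))}{\prod_\alpha\Gamma(i\alpha(y))}\,\frac{dy}{(2\pi)^r},\qquad Z=Z_1.\tag{0.4}
$$
Throughout we assume that the integrand decays exponentially, that is,
$$
\sum_\nu|w_\nu(y)|>\sum_\alpha|\alpha(y)|\qquad\text{for all }y\in\mathfrak t\setminus0.\tag{0.5}
$$

The module $V$ is *coregular* if $\mathbb C[V]^G$ has algebraically independent generators $I_1,\dots,I_k$. We take them homogeneous in each $V_j$. Let $d_l\in\mathbb N^J$ be the multidegree of $I_l$ and $|d_l|$ its total degree.

**Theorem A.** *Let $V$ be self-dual and coregular, and let (0.5) hold. Then the generic stabilizer $H$ of $V$ is finite, the equation*
$$
\sum_\nu w_\nu\arctan w_\nu(\eta)=2\pi\rho\tag{0.6}
$$
*has a unique solution $\eta\in\mathfrak t$, and*
$$
Z(a)=\frac1{|H|}\prod_\nu\bigl(1+w_\nu(\eta)^2\bigr)^{a_\nu/2}\ \prod_{l=1}^k\frac{\Gamma(d_l\cdot a)}{|d_l|^{\,d_l\cdot a}}.\tag{0.7}
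$$
*Moreover, every moment $Z_f(a)/Z(a)$ is a polynomial in $a$ of degree at most $\deg f$.*

This is an Archimedean counterpart of the Molien–Weyl formula, which expresses $\prod(1-q^{|d_l|})^{-1}$ as an integral over a compact torus. The exponential factor in (0.7) has no analogue there. Coregular modules of simple groups are listed in [Sch], and the irreducible ones of semisimple groups in [Lit].

**0.3. Split symmetric spaces.** Let $\tilde G$ be a simply connected simple group of rank $k$, with $M$ positive roots and Weyl group degrees $d_1,\dots,d_k$. Consider its Chevalley involution, which acts by $-1$ on a Cartan subalgebra $\mathfrak a$. Let $G$ be the fixed subgroup and $V$ the $(-1)$-eigenspace in the Lie algebra.

**Theorem B.** *Suppose that $G$ is semisimple and (0.5) holds. This is so for $\tilde G$ of types $G_2,F_4,E_6,E_7,E_8$. Then*
$$
Z(a)=2^{-k-2Ma}\prod_{l=1}^k\Gamma(d_la).\tag{0.8}
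$$

For $E_8$ this is (0.1). The right-hand side resembles that of the Macdonald–Mehta integral [Mac], [Opd], but the integration is over a Cartan subalgebra of $G$ and not over $\mathfrak a$.

**0.4. Plan of the proof.** In §2 we show that $Z(a)/\prod\Gamma(d_l\cdot a)$ is entire. In §3 we pair the weight of (0.4) with a Dougall sum whose parameters are $a+n+1$. The result is a rational function of $a$ with known poles and degree, hence it is explicit up to a constant. In §4 we let $n\to\infty$.

The pairing is the A-twisted sphere partition function of [BZ], [CCP]. The idea of splitting such a function into two halves also comes from physics, see [BDP].

Theorem A does not cover modules that are not self-dual, although §2 applies to them. It also does not cover invariant rings with relations, such as the one behind (0.2).

**0.5. Notation.** We write $\mathbb N=\{0,1,\dots\}$ and $(x)_p=\Gamma(x+p)/\Gamma(x)$ for $p\in\mathbb Z$. Further,
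$$
\ell_\nu=a_\nu+w_\nu(s),\qquad \Delta(s)=\prod_{\alpha>0}\alpha(s),\qquad s\in\mathfrak t_{\mathbb C}.
$$
The symbol $a+n$ means that $n$ is added to each $a_j$. For $\mu\in\Lambda$, the subspace $V^{\mu>0}$ is spanned by the $e_\nu$ with $w_\nu(\mu)>0$. The signs $\pm$ inside $\Gamma$ denote a product over all choices.

Passing to a $p$-fold cover of $G$ divides $Z$ by $p$ and multiplies $|H|$ by $p$. So in §§2–3 and in 4.1 we take $G$ simply connected.

## §1. Preliminaries

**1.1. Invariant theory.** The *nullcone* is the common zero set of the invariants without constant term. We use the following facts; see [PV].

a) (Hilbert–Mumford, Kempf [Kem].) To each $v\ne0$ in the nullcone one can attach a parabolic subgroup $P(v)$, every maximal torus of which has a cocharacter $\mu$ with $v\in V^{\mu>0}$. One has $P(gv)=gP(v)g^{-1}$, and $P(v)$ is unchanged by automorphisms of the $G$-module $V$.

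b) (Luna.) Let $Gv$ be a closed orbit with stabilizer $G_v$, and let $N=V/\mathfrak gv$ be the slice. Near this orbit, étale locally over the quotient, $V$ is isomorphic to $G\times_{G_v}N$. For a generic closed orbit, $N=N^{G_v}\oplus N_1$, where $N_1$ has only constant invariants.

c) If generic orbits are closed with stabilizer $H$, then for each $G$-module $U$ the module of covariants $(\mathbb C[V]\otimes U)^G$ is finitely generated over $\mathbb C[V]^G$, of rank $\dim U^H$.

**Lemma 1.1.** *If $V$ is self-dual and satisfies (0.5), then generic orbits are closed and their stabilizer $H$ is finite. In particular, $k=\dim V-\dim G$ in Theorem A.*

*Proof.* Let $H$ be the stabilizer of a generic closed orbit, and take $N_1$ as in b). If $H$ is finite, then $N_1=0$ and we are done. Suppose that it is infinite.

As $H$-modules, $V\oplus\mathfrak h\cong\mathfrak g\oplus N$. So the weights of $N_1$ are symmetric about 0, and the pair $(H^0,N_1)$ satisfies (0.5). In particular $N_1\neq0$. By a), $N_1=H^0\cdot N_1^{\mu>0}$ for some $\mu\ne0$. Hence $N_1=\mathfrak hv+N_1^{\mu>0}$ for some $v\in N_1^{\mu>0}$.

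The map $X\mapsto Xv$ raises $\mu$-weights. Therefore, for each $c\ge0$, the number of weights of $N_1$ with $w(\mu)\le-c$ is at most the number of roots of $H^0$ with $\alpha(\mu)<-c$. Integrating over $c$, we contradict (0.5). ∎

The next argument goes back to Knop [Kno].

**Lemma 1.2.** *In Theorem A, the vector $(\dim V_j)_j-\sum_ld_l$ has nonnegative entries.*

*Proof.* Contract the volume form of $V$ with the vector fields of a basis of $\mathfrak g$. This gives a nonzero invariant $k$-form $\omega$. Both $\omega$ and $dI=dI_1\wedge\dots\wedge dI_k$ are killed by the tangent spaces of the orbits. So $\omega=h\,dI$, where $h$ is an invariant rational function of multidegree $(\dim V_j)_j-\sum d_l$. It suffices to show that $h$ is a polynomial.

Let $p$ be an irreducible factor of the denominator of $h$. Then $dI$ vanishes on $\{p=0\}$. Since $G$ is connected and has no characters, $p$ is invariant, so it is a polynomial in the $I_l$. The map $I$ sends $\{p=0\}$ onto a hypersurface of $\mathbb C^k$, and so has generic rank $k-1$ along $\{p=0\}$. The conormal $dp$ is generically nonzero there and is a combination of the $dI_l$. Thus $dI\ne0$ at a generic point of $\{p=0\}$, a contradiction. ∎

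**1.2. The point $\eta$.**

**Lemma 1.3.** *Equation (0.6) has a unique solution, and $\alpha(\eta)>0$ for $\alpha>0$. For each $j$, the multiset $\{w_\nu(\eta):e_\nu\in V_j\}$ is symmetric about $0$.*

*Proof.* The left side of (0.6) is the gradient of an even, $W$-invariant, strictly convex function, which is $\frac\pi2\sum|w_\nu(y)|+o(|y|)$ at infinity. By (0.5), subtracting $2\pi\rho(y)$ leaves a function tending to $+\infty$. Its minimum point is $\eta$.

The reflection $s_\alpha$ does not fix $\rho$, so it does not fix $\eta$. Monotonicity of the gradient between $\eta$ and $s_\alpha\eta$ gives $\rho(\alpha^\vee)\alpha(\eta)>0$. Finally, uniqueness gives $w_0\eta=-\eta$ for the longest element $w_0\in W$, and this implies the last claim. ∎

**1.3. Integrals of rational functions.** The following is a standard property of Jeffrey–Kirwan residues, cf. [BV].

**Lemma 1.4.** *Let $\psi(a,s)$ be a polynomial divided by a product of factors $\ell_\nu+p$, $p\in\mathbb Z$. Suppose that it is absolutely integrable over $s\in i\mathfrak t$ in both domains $\operatorname{Re}a_j\gg0$ and $\operatorname{Re}a_j\ll0$. In the first domain the integral is a rational function of $a$. In the second it is $(-1)^r$ times the same function.*

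*Proof.* The Fourier transform $\int\psi\,e^{\xi(s)}ds$ is continuous in $\xi\in\mathfrak t^*$. By partial fractions over $\mathbb C(a)$, write $\psi$ as a sum of terms whose denominators involve linearly independent weights. If a term involves fewer than $r$ weights, its transform is supported on a hyperplane.

For the other terms use
$$
\frac1{2\pi i}\int_{i\mathbb R}\frac{e^{\xi u}\,du}{c+u}=
\begin{cases}e^{-c\xi}\,\mathbf 1_{\xi>0},&\operatorname{Re}c>0,\\-e^{-c\xi}\,\mathbf 1_{\xi<0},&\operatorname{Re}c<0,\end{cases}
$$
and its derivatives. Let $\mathfrak c$ be a chamber of the complement of all hyperplanes spanned by weights. In the first domain, the transform equals on $\mathfrak c$ an exponential polynomial in $\xi$ whose value at $0$ is rational in $a$. In the second domain, it equals on $-\mathfrak c$ the same expression times $(-1)^r$. Let $\xi\to0$. ∎

## §2. Poles of Mellin–Barnes integrals

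In this section $V$ need not be self-dual or coregular.

**2.1. The statement.** Call a regular dominant weight $\lambda$ *small* if
$$2\pi\lambda(y)<\tfrac\pi2\sum_\nu|w_\nu(y)|\qquad\text{for all }y\ne0.$$
There are finitely many small weights, and (0.5) says that $\rho$ is small. For small $\lambda$ and any polynomial $f$, put
$$
A_\lambda(s)=\sum_{u\in W}\operatorname{sgn}(u)\,e^{2\pi i\,u\lambda(s)},\qquad
Z_{\lambda,f}(a)=\int_{i\mathfrak t}f(s)A_\lambda(s)\prod_\nu\Gamma(\ell_\nu)\,ds.
$$
Since $1/\Gamma(\pm x)=-x\sin(\pi x)/\pi$, the Weyl denominator formula gives
$$
Z_{\rho,f\Delta}=\mathrm{const}\cdot Z_f,\qquad\mathrm{const}\ne0.\tag{2.1}
$$

**Theorem 2.1.** *Let $I_1,\dots,I_k$ be invariants of multidegrees $d_l\neq0$ whose common zero set is the nullcone. Then $Z_{\lambda,f}(a)/\prod_l\Gamma(d_l\cdot a)$ extends to an entire function of $a$.*

**2.2. A local lemma.** Fix a point $(a^\circ,s^\circ)\in\mathbb C^J\times\mathfrak t_{\mathbb C}$. Let $\Omega$ be the set of $\nu$ with $\ell_\nu(a^\circ,s^\circ)\in-\mathbb N$. For $\mu\in\Lambda$ put
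$$
E_\mu=\prod_{\nu\in\Omega,\ w_\nu(\mu)\le0}\ell_\nu .
$$

**Lemma 2.2.** *The ideal of $\mathbb C[a,s]$ generated by the $E_\mu$ contains*
$$
\prod_{\alpha>0,\ \alpha(s^\circ)\in\mathbb Z}\alpha(s)\ \cdot\prod_{l:\ d_l\cdot a^\circ\in-\mathbb N}d_l\cdot a .\tag{2.2}
$$

The proof follows the method of Ellingsrud and Strømme [ES]. For equivariant Chow groups and localization, see [EG].

*Proof.* The torus $\mathbb A=(\mathbb C^*)^J$ scales the summands $V_j$, and $T\times\mathbb A$ acts on $e_\nu$ with weight $\ell_\nu$. Let $U$ be the span of the $e_\nu$, $\nu\in\Omega$. Its equivariant Chow ring is $\mathbb Q[a,s]$, and $E_\mu$ is the class of $U\cap V^{\mu>0}$.

Let $\mathcal N$ be the intersection of $U$ with the nullcone. If $I_l$ does not vanish on $U$, then $d_l\cdot a^\circ$ is a sum of numbers $\ell_\nu(a^\circ,s^\circ)$ with $\nu\in\Omega$, and so lies in $-\mathbb N$. Hence $\mathcal N$ is the zero set of the $I_l$ that occur in (2.2). The second product in (2.2) is the Euler class of the bundle of which these $I_l$ form a section. It is therefore the push-forward of a class on $\mathcal N$.

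Put $g=e^{2\pi is^\circ}\in T$, and let $L$ be the identity component of its centralizer. The roots of $L$ are those with $\alpha(s^\circ)\in\mathbb Z$. Let $B\supset T$ be a Borel subgroup of $L$.

Each $v\in\mathcal N\setminus0$ is fixed by $(g,e^{2\pi ia^\circ})$. By 1.1a), $g$ normalizes $P(v)$, so $g\in P(v)$. A maximal torus of $P(v)$ containing $g$ lies in $L$. Hence $v\in L\cdot V^{\mu>0}$ for some $\mu\in\Lambda$ that is dominant for $B$.

Thus finitely many closed sets
$$
Y_\mu=\{(xB,v)\in L/B\times U:\ x^{-1}v\in V^{\mu>0}\}
$$
together map properly onto $\mathcal N$. A proper surjection is surjective on rational Chow groups. So the second product in (2.2) is a sum of push-forwards to $U$ of classes $z$ on $L/B\times U$, each supported on some $Y_\mu$.

By localization on $L/B$, the push-forward of $z$ is $\sum_u\pm z|_u$ divided by the first product in (2.2). Here $u$ runs over the Weyl group of $L$. The restriction $z|_u$ is supported on $U\cap V^{u\mu>0}$, so it is a multiple of $E_{u\mu}$. ∎

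**2.3. Proof of Theorem 2.1.** Fix $t>0$. For $x\in\mathfrak t$ put
$$
e_x=\prod_\nu\ \prod_{p\in\mathbb N,\ p<t-w_\nu(x)}(\ell_\nu+p).
$$
Then $e_x\prod\Gamma(\ell_\nu)=\prod\Gamma(\ell_\nu+p_\nu)$, where $p_\nu\ge0$ and $p_\nu+w_\nu(x)\ge t$.

Consider the integral of this product against an entire function that grows in vertical tubes at most like a polynomial times $\max_u|e^{2\pi i\,u\lambda(s)}|$. For $\operatorname{Re}a_j>0$, we can move the contour from $i\mathfrak t$ to $x+i\mathfrak t$ without meeting poles. On the new contour the integral is holomorphic for $\operatorname{Re}a_j>-t$.

Let $\mathcal I\subset\mathbb C[a,s]$ be the ideal generated by all the $e_x$. We claim that, for large $n$,
$$
\Pi_n(s)\prod_l(d_l\cdot a)_n\in\mathcal I,\qquad\text{where}\quad\Pi_n(s)=\prod_{\alpha>0}\prod_{|p|\le n}(\alpha(s)+p).\tag{2.3}
$$
It is enough to check this in the local rings of finitely many points $(a^\circ,s^\circ)$, one on the variety of each associated prime of $\mathcal I$.

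At such a point, take $x=C\mu$ with $C$ large. Then $e_x$ has no factors with $w_\nu(\mu)>0$, so locally it divides $E_\mu(a-a^\circ,s-s^\circ)$. By Lemma 2.2, the local ideal contains the translate of (2.2). This translate divides the polynomial in (2.3) when $n$ is large, which proves the claim.

The function $A_\lambda$ vanishes on all hyperplanes $\alpha(s)\in\mathbb Z$. So $A_\lambda/\Pi_n$ is entire, and it has the growth required above. By (2.3), $\prod(d_l\cdot a)_n\,Z_{\lambda,f}(a)$ is a finite sum of integrals of the kind just considered. Hence it is holomorphic for $\operatorname{Re}a_j>-t$. Divide by $\prod\Gamma(d_l\cdot a+n)$, and recall that $t$ is arbitrary. ∎

## §3. Dougall sums

From now on $V$ is as in Theorem A. Split the indices with $w_\nu\ne0$ into pairs $\{\nu,\nu'\}$ with $w_{\nu'}=-w_\nu$. Let $\mathcal P$ contain one index from each pair.

**3.1. The sums.** We need Cauchy's integral
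$$
\frac1{\Gamma(b+x)\Gamma(b'-x)}=\frac1{2\pi\Gamma(b+b'-1)}\int_{-\pi}^{\pi}\Bigl(2\cos\frac\theta2\Bigr)^{b+b'-2}e^{i\theta(x+(b-b')/2)}\,d\theta,\tag{3.1}
$$
valid for $\operatorname{Re}(b+b')>1$. We also need a consequence of the reflection and Stirling formulas:
$$
|\Gamma(b+x)\Gamma(b'-x)|^{-1}\le C(1+|x|)^{1-\operatorname{Re}(b+b')}e^{\pi|\operatorname{Im}x|}.\tag{3.2}
$$

For a $W$-invariant polynomial $g$, define
$$
D_g(b,s)=\sum_{m\in\Lambda}\frac{g(s+m)\Delta(s+m)}{\prod_\nu\Gamma(b_\nu+w_\nu(s+m))}.
$$
The weights span $\mathfrak t^*$. So by (3.2) the series converges for $\operatorname{Re}b_j>b_0$, where $b_0>0$ depends only on $V$ and $\deg g$. Its Fourier coefficients are
$$
R_{\lambda,g}(b)=\int_{\mathfrak t}\frac{g(s)\Delta(s)\,e^{-2\pi i\lambda(s)}}{\prod_\nu\Gamma(b_\nu+w_\nu(s))}\,ds .
$$
They are holomorphic in $b$ and skew-invariant in $\lambda$.

Define $\Theta:\mathbb R^{\mathcal P}\to\mathfrak t^*$ by $\Theta\theta=\sum\theta_\nu w_\nu$. By (3.1), $R_{\lambda,g}$ vanishes unless $2\pi\lambda$ is interior to the polytope $\Theta([-\pi,\pi]^{\mathcal P})$. The support function of this polytope is $\frac\pi2\sum|w_\nu(y)|$. Hence
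$$
D_g(b,s)=\sum_{\lambda\ \text{small}}R_{\lambda,g}(b)\,A_\lambda(s).
$$

**3.2. The pairing.** For $W$-invariant polynomials $f,g$ and a large integer $n$, put
$$
S_n^{f,g}(a)=\int_{i\mathfrak t}f\Delta\prod_\nu\Gamma(\ell_\nu)\,D_g(a+n+1,s)\,ds=\sum_{\lambda\ \text{small}}R_{\lambda,g}(a+n+1)\,Z_{\lambda,f\Delta}(a).\tag{3.3}
$$

*Remark.* For $SL_2$ acting on four copies of $\mathbb C^2$, only $\rho$ is small. In that case $S^{1,1}_n$ is, up to a constant, the product of the values of (0.2) and (0.3), with the factor $\sin2\pi s$ removed.

**Proposition 3.1.** *For large $n$, the function*
$$
Q_n^{f,g}(a)=S_n^{f,g}(a)\prod_l(d_l\cdot a)_{n|d_l|+1}
$$
*is a polynomial of degree at most $\deg f+\deg g+n\bigl(\sum|d_l|-\dim V\bigr)$.*

*Proof.* 1. *Rationality.* By (3.2) we may integrate the series term by term:
$$
S_n^{f,g}(a)=\sum_{m\in\Lambda}\int_{i\mathfrak t}\frac{f(s)\,g(s+m)\,\Delta(s)\Delta(s+m)}{\prod_\nu(\ell_\nu)_{n+1+w_\nu(m)}}\,ds.\tag{3.4}
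$$
The integrands are rational, and each pair $\{\nu,\nu'\}$ contributes a factor $O\bigl((1+|w_\nu(s)|)^{-2n-2}\bigr)$.

Poles come only from the weights with $w_\nu(m)\ge-n$. Suppose that all these weights lie in a half-space $w(\xi)\ge0$, $\xi\neq0$. Then we can move the contour to $C\xi+i\mathfrak t$ and let $C\to+\infty$, so the term is zero. Otherwise the inequalities $w_\nu(m)\ge-n$ confine $m$ to one of finitely many bounded polytopes. Thus the sum is finite, and it is rational by Lemma 1.4.

2. *Growth.* Replace $a$ by $ta$ with all $a_j>0$, and $s$ by $ts$. As $t\to+\infty$, each term is
$$O\bigl(t^{\deg f+\deg g+\dim G-(n+1)\dim V}\bigr).$$
Since $k=\dim V-\dim G$, this gives the stated bound for the growth of $Q_n^{f,g}$ along positive rays.

3. *Reflection.* Substitute $a=-a'-n$ and $s=-s'-m$ in the $m$-th term, and use $(x)_p=(-1)^p(1-x-p)_p$. Since $\sum w_\nu=0$, we obtain, up to a sign independent of $m$, the $m$-th integrand of $S_n^{\check g,\check f}(a')$. Here $\check f(s)=f(-s)$.

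For $\operatorname{Re}a_j\gg0$ we have $\operatorname{Re}a'_j\ll0$, and the contour can be returned to $s'\in i\mathfrak t$. Lemma 1.4 then gives an identity of rational functions:
$$
Q_n^{f,g}(a)=\pm\,Q_n^{\check g,\check f}(-a-n).\tag{3.5}
$$

4. *Absence of poles.* Choose $b_0$ suitable for both $f$ and $g$. By (3.3),
$$
Q_n^{f,g}(a)=\prod_l\Gamma(d_l\cdot a+n|d_l|+1)\sum_\lambda R_{\lambda,g}(a+n+1)\,\frac{Z_{\lambda,f\Delta}(a)}{\prod_l\Gamma(d_l\cdot a)}.\tag{3.6}
$$
By Theorem 2.1, this is holomorphic in the domain where all $\operatorname{Re}a_j>b_0-n$. By (3.5), it is also holomorphic where all $\operatorname{Re}a_j<-b_0$.

For $n>2b_0+2$, these two domains cover every complex line $a+\mathbb C(1,\dots,1)$ with $|a_j|<1$. The reduced denominator of $Q_n^{f,g}$ has no zeros on these lines, so it is constant on them. Being a polynomial, it is constant on all lines of this direction. Each such line meets the first domain, so the denominator has no zeros at all. ∎

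**3.3. Asymptotics.** Write $R_\lambda=R_{\lambda,1}$.

**Lemma 3.2.** *Fix $a$ and let $n\to\infty$. Then $R_\rho(a+n+1)\ne0$ for large $n$, and*
$$
\frac{R_\rho(a+n+1)}{R_\rho(n+1)}\sim\prod_\nu n^{-a_\nu}\bigl(1+w_\nu(\eta)^2\bigr)^{-a_\nu/2}.
$$
*For small $\lambda\ne\rho$ we have $R_\lambda(a+n+1)=o\bigl(R_\rho(a+n+1)\bigr)$.*

*Proof.* On the cube $(-\pi,\pi)^{\mathcal P}$ put
$$
\phi(\theta)=2\sum_{\nu\in\mathcal P}\log\Bigl(2\cos\frac{\theta_\nu}2\Bigr),\qquad
h_a(\theta)=\prod_{\nu\in\mathcal P}\Bigl(2\cos\frac{\theta_\nu}2\Bigr)^{a_\nu+a_{\nu'}}e^{i\theta_\nu(a_\nu-a_{\nu'})/2}.
$$
Choose constant vector fields $\partial_\alpha$ on $\mathbb R^{\mathcal P}$ with $\Theta\partial_\alpha=\alpha$. Formula (3.1), integration by parts and Fourier inversion give
$$
R_\lambda(a+n+1)=\mathrm{const}\cdot\gamma_n(a)\int_{\Theta\theta=2\pi\lambda}\Bigl(\prod_{\alpha>0}\partial_\alpha\Bigr)\bigl(e^{n\phi}h_a\bigr)\,d\theta,
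$$
where
$$
\gamma_n(a)^{-1}=\prod_{\nu\in\mathcal P}\Gamma(2n+1+a_\nu+a_{\nu'})\prod_{w_\nu=0}\Gamma(n+1+a_\nu).
$$

Put $\theta_\nu^*=2\arctan w_\nu(\eta)$. By (0.6), $\Theta\theta^*=2\pi\rho$. The differential of $\phi$ at $\theta^*$ is $\theta\mapsto-(\Theta\theta)(\eta)$. Since $\phi$ has negative definite Hessian, $\theta^*$ is its unique and nondegenerate maximum point on the slice $\Theta\theta=2\pi\rho$. On the slice $\Theta\theta=2\pi\lambda$, concavity gives
$$
\phi\le\phi(\theta^*)-2\pi(\lambda-\rho)(\eta).
$$
For $\lambda\ne\rho$, the weight $\lambda-\rho$ is dominant and nonzero. So $(\lambda-\rho)(\eta)>0$ by Lemma 1.3.

Also $\partial_\alpha\phi(\theta^*)=-\alpha(\eta)\ne0$. By Laplace's method, the integral for $\lambda=\rho$ is asymptotic to $Cn^ce^{n\phi(\theta^*)}h_a(\theta^*)$, where $C\ne0$ and $c$ do not depend on $a$. The integrals for the other $\lambda$ are exponentially smaller.

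Finally, Stirling's formula gives
$$
\frac{\gamma_n(a)}{\gamma_n(0)}\,h_a(\theta^*)\sim\prod_\nu n^{-a_\nu}\bigl(1-iw_\nu(\eta)\bigr)^{-a_\nu}.
$$
The phases cancel within each $V_j$ by Lemma 1.3. ∎

## §4. Evaluation of the integrals

**4.1. The product formula.** Put
$$
X(a)=\prod_\nu\bigl(1+w_\nu(\eta)^2\bigr)^{a_\nu/2}\prod_l\frac{\Gamma(d_l\cdot a)}{|d_l|^{\,d_l\cdot a}},\qquad
c_n=R_\rho(n+1)\prod_l\Gamma(n|d_l|+1).
$$
By (3.6), (2.1) and Lemma 3.2, for $\operatorname{Re}a_j>0$ we have
$$
c_n^{-1}Q_n^{f,1}(a)=n^{\sum_ld_l\cdot a-\sum_\nu a_\nu}\Bigl(\mathrm{const}\cdot\frac{Z_f(a)}{X(a)}+o(1)\Bigr),\tag{4.1}
$$
with a nonzero constant.

When all $a_j$ are equal and positive, the weight in (0.4) is nonnegative and $Z(a)>0$. So $Q_n^{1,1}\ne0$ for large $n$, and Proposition 3.1 forces $\sum|d_l|\ge\dim V$. Together with Lemma 1.2, this gives
$$
\sum_ld_l\cdot a=\sum_\nu a_\nu .
$$
The power of $n$ in (4.1) therefore disappears, and $\deg Q_n^{f,1}\le\deg f$.

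Thus $Z_f/X$ is a pointwise limit of polynomials of degree at most $\deg f$, and so it is such a polynomial. In particular $Z=cX$ with a constant $c>0$. To finish the proof of Theorem A, we must show that $c=1/|H|$.

**4.2. The constant.** Let all $a_j$ equal $\varepsilon>0$, and define $\kappa>0$ by $Z(\varepsilon)=c\,\kappa^\varepsilon\prod\Gamma(|d_l|\varepsilon)$. Introduce a positive measure and a function on $\mathfrak t$:
$$
\sigma(dy)=\frac{\prod|d_l|}{|W|}\,\frac{\Delta(y)^2}{\prod_\nu(1+iw_\nu(y))}\,\frac{dy}{(2\pi)^r},\qquad
F_\varepsilon(y)=\frac{\prod_\nu\Gamma(1+\varepsilon+iw_\nu(y))}{\prod_\alpha\Gamma(1+i\alpha(y))}.
$$
The function $F_\varepsilon(y)$ is even in $y$. By (0.5), it is bounded together with its derivatives for $0\le\varepsilon\le1$. Rescaling $y$ in (0.4), we get
$$
\int F_\varepsilon(\varepsilon y)\,\sigma(dy)=c\,\kappa^\varepsilon\prod_l\Gamma(1+|d_l|\varepsilon).\tag{4.2}
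$$

Let $K$ be a maximal compact subgroup containing $\exp(i\mathfrak t)$. After conjugation, $H\subset K$. Put $q=e^{-\varepsilon}$ and
$$
\mu_q=\prod_l(1-q^{|d_l|})\,\det(1-qg|_V)^{-1}\,dg,
$$
where $dg$ is the normalized Haar measure on $K$. This measure is positive, because $V$ is self-dual.

Let $U$ be a $G$-module with character $\chi_U$. By Molien's formula, $P_U(q)=\int\chi_U\,d\mu_q$ is the numerator of the Hilbert series of the covariants. By 1.1c), it is a polynomial with $P_U(1)=\dim U^H$. Hence, on continuous class functions, $\mu_q$ converges to the uniform measure on $H$ as $\varepsilon\to0$.

For a continuous class function $\varphi\ge0$ supported near $1$, the Weyl integration formula gives
$$
\int\varphi\,d\mu_q=(1+O(\varepsilon))\int\varphi(e^{i\varepsilon y})\,\Psi(\varepsilon y)\,\sigma(dy).\tag{4.3}
$$
Here the integrand is restricted to $\varepsilon y$ near $0$, and
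$$
\Psi(y)=\prod_\alpha\frac{1-e^{i\alpha(y)}}{-i\alpha(y)}\ \prod_{w_\nu\ne0}\frac{iw_\nu(y)}{1-e^{-iw_\nu(y)}},\qquad\Psi(0)=1.
$$

Take $\varphi(1)=1$, with support missing the other elements of $H$, and let $\varepsilon\to0$. Fatou's lemma shows that $\sigma$ is finite. Dominated convergence then gives $\sigma(\mathfrak t)=1/|H|$. Now (4.2) at $\varepsilon\to0$ yields $c=1/|H|$. This proves Theorem A. ∎

**4.3. Proof of formula (0.8).** In the setting of Theorem B, $V$ is self-dual by the Killing form. By Kostant and Rallis [KR], $\mathbb C[V]^G$ is the ring of Weyl group invariants on $\mathfrak a$, and $\mathbb C[V]$ is free over it. The group $H$ is the 2-torsion of $\exp\mathfrak a$, so $|H|=2^k$. We must prove that $\kappa=4^{-M}$.

Let $\beta$ be a positive root of $\tilde G$, and let $K_\beta$ be the compact form of the stabilizer of a generic point of $\ker\beta\subset\mathfrak a$. The slice at this point is $\ker\beta\oplus\mathbb C^2$. The group $K_\beta$ acts trivially on $\ker\beta$. On $\mathbb C^2$ it acts through $SO_2$ or $O_2$, with generic stabilizer $H$.

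Its identity component is conjugate to a circle $\exp(iu\xi_\beta)$, $u\in\mathbb R$. We normalize $\xi_\beta\in\mathfrak t$ to have weights $\pm1$ on $\mathbb C^2$. Since $V$ is the sum of the slice and the tangent space of the orbit,
$$
\text{the nonzero numbers }w_\nu(\xi_\beta)\text{ are the nonzero numbers }\alpha(\xi_\beta)\text{ together with }\pm1.\tag{4.4}
$$

**Lemma 4.1.** *If $\Phi$ is continuous and $W$-invariant, and $\Phi(y)=O(\min(1,|y|^2))$, then*
$$
\lim_{\varepsilon\to0}\frac1\varepsilon\int\Phi(\varepsilon y)\,\sigma(dy)=\frac1{\pi|H|}\sum_{\beta>0}\int_{\mathbb R}\Phi(u\xi_\beta)\,\frac{du}{u^2}.
$$

*Proof.* Define $\mu_q^\beta$ and $P_U^\beta$ for the pair $(K_\beta,\mathbb C^2)$ as in 4.2. Then $P_U^\beta(1)=P_U(1)$. We first show that
$$
P_U'(1)=\sum_{\beta>0}(P_U^\beta)'(1).\tag{4.5}
$$
This is the determinant argument of Kostant [Kos]. The covariants form a free module, and $P_U'(1)$ is the sum of the degrees of a homogeneous basis. Restricted to $\mathfrak a$, the basis takes values in $U^H$, and its determinant is a polynomial of degree $P'_U(1)$. By 1.1b), this determinant does not vanish at regular points. Along $\ker\beta$ it vanishes to the order given by the same construction for the slice, namely $(P_U^\beta)'(1)$. This proves (4.5).

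Choose a faithful module $U_0$ and put
$$
\chi_0=(\dim V-\chi_V)\prod_{h\in H\setminus1}|\chi_{U_0}-\chi_{U_0}(h)|^2.
$$
This is a nonnegative linear combination of characters. It vanishes on $H$ and is comparable to $|y|^2$ near $1$.

Consider the positive measures $\varepsilon^{-1}\chi_0\mu_q$ and $\varepsilon^{-1}\chi_0\sum_\beta\mu_q^\beta$. They have bounded mass. By (4.5), their difference tends to zero on characters, and hence on all continuous class functions.

Near $1$ we have
$$
\mu_q^\beta=\frac{1-q^2}{|1-qe^{iu}|^2}\,\frac{du}{2\pi|H|}.
$$
So near $1$ both measures converge to $\chi_0$ times the sum over the circles of the measures $du/(\pi|H|\,|1-e^{iu}|^2)$. This limit has no atom at $1$.

If $\Phi$ has small support, we may therefore test against the bounded function $\Phi/(\Psi\chi_0)$. By (4.4), $\Psi(u\xi_\beta)=u^2/|1-e^{iu}|^2$. Together with (4.3), this proves the lemma for such $\Phi$.

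Both sides of the lemma scale in the same way under dilations of $\Phi$, so it holds for every compactly supported $\Phi$. In particular $\sigma(|y|>R)=O(1/R)$, and the general case follows. ∎

Now compare the terms of order $\varepsilon$ in (4.2). We have $F_\varepsilon(0)=\Gamma(1+\varepsilon)^{\dim V}$, which agrees with $\prod\Gamma(1+d_l\varepsilon)$ to first order. Also
$$
F_\varepsilon(y)-F_\varepsilon(0)=F_0(y)-1+O\bigl(\varepsilon\min(1,|y|^2)\bigr).
$$
By (4.4), $F_0(u\xi_\beta)=\pi u/\sinh\pi u$. Lemma 4.1 with $\Phi=F_0-1$ gives
$$
\log\kappa=\frac M\pi\int_{\mathbb R}\Bigl(\frac{\pi u}{\sinh\pi u}-1\Bigr)\frac{du}{u^2}=-2M\log2 .
$$
This proves (0.8). Condition (0.5) for the exceptional types is checked in 5.2–5.4. ∎

## §5. Examples

**5.1. Known cases.** Let $G=Sp_{2n}$ act on $2n+1$ copies of $\mathbb C^{2n}$. The invariants are the symplectic pairings, $H$ is trivial, and the coordinates of $\eta$ are $\tan\frac{\pi j}{2n+1}$, $1\le j\le n$. The exponential factors in (0.7) cancel, and $Z=\prod_{j<k}\Gamma(a_j+a_k)$. This is a limit case of an integral of Gustafson.

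For $SL_2$ acting on binary cubics, $\eta^2=5/27$ and $Z=3^{-4a-1}\Gamma(4a)$. For binary quartics, $Z=2^{-3-6a}\Gamma(2a)\Gamma(3a)$. Both values also follow from (0.2) and the multiplication formula, which checks the constants in (0.7) and (0.8).

**5.2. Types $G_2$ and $F_4$.** In the formulas below we pass to the simply connected double cover of $G$, which contributes a factor $1/2$.

For $G_2$, the weights are $\pm3y_1\pm y_2$ and $\pm y_1\pm y_2$, and the roots are $\pm2y_1$, $\pm2y_2$. Condition (0.5) is immediate.

For $F_4$, the group is $Sp_6\times SL_2$, and we obtain
$$
\frac1{96}\int_{\mathbb R^4}\frac{\Gamma(a\pm iy_1\pm iy_2\pm iy_3\pm iy_4)\prod_{j\le3}\Gamma(a\pm iy_j\pm iy_4)}{\prod_{j\le4}\Gamma(\pm2iy_j)\prod_{j<k\le3}\Gamma(\pm iy_j\pm iy_k)}\frac{dy}{(2\pi)^4}
=2^{-5-48a}\,\Gamma(2a)\Gamma(6a)\Gamma(8a)\Gamma(12a).\tag{5.1}
$$
To check (0.5), let $y_1\ge y_2\ge y_3\ge0$ and $y_4\ge0$. The right side of (0.5) is $12y_1+8y_2+4y_3+4y_4$. The first sixteen weights contribute at least $16\max(y_1,y_4)$, and the other twelve contribute $4\sum_{j\le3}\max(y_j,y_4)$. This gives the weak inequality, with equality possible only when all $y_j$ coincide. In that case the sixteen weights contribute $24y_1$, so the inequality is strict.

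**5.3. Type $E_6$.** Here the group is $Sp_8$, and
$$
\begin{aligned}
\frac1{384}\int_{\mathbb R^4}&\frac{\Gamma(a)^2\,\Gamma(a\pm iy_1\pm iy_2\pm iy_3\pm iy_4)}{\prod_j\Gamma(\pm2iy_j)}\prod_{j<k}\frac{\Gamma(a\pm iy_j\pm iy_k)}{\Gamma(\pm iy_j\pm iy_k)}\,\frac{dy}{(2\pi)^4}\\
&=2^{-7-72a}\,\Gamma(2a)\Gamma(5a)\Gamma(6a)\Gamma(8a)\Gamma(9a)\Gamma(12a).
\end{aligned}\tag{5.2}
$$
Condition (0.5) says that the sixteen weights contribute more than $4\sum|y_j|$. They contribute at least $16\max|y_j|$, and $24|y_1|$ when all $|y_j|$ are equal.

**5.4. Types $E_7$ and $E_8$.** Here $G$ is simple of rank $k$. Its roots are the roots of $\tilde G$ of even height, and the weights of $V$ are the roots of odd height. Let $\tilde\rho$ be the half-sum of the positive roots of $\tilde G$.

For a simple root $\alpha$ of $G$ we have $(\tilde\rho-2\rho)(\alpha^\vee)=\operatorname{ht}\alpha-2\ge0$. These $k$ numbers are not all zero, since only $k-1$ roots have height 2. So $(\tilde\rho-2\rho)(y)>0$ for every nonzero $y$ that is dominant for $G$. Therefore
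$$
\sum_\nu|w_\nu(y)|\ge4(\tilde\rho-\rho)(y)>4\rho(y)=\sum_\alpha|\alpha(y)|,
$$
which is (0.5). This completes the proof of Theorem B.

For $E_8$, the lattice $\Lambda$ is unimodular and (0.8) becomes (0.1). For $E_7$, the group $SL_8$ acts on $\bigwedge^4\mathbb C^8$. With $y_8=-y_1-\dots-y_7$, we get
$$
\begin{aligned}
\frac1{8!}\int_{\mathbb R^7}&\frac{\prod_{j_1<j_2<j_3<j_4}\Gamma\bigl(a+i(y_{j_1}+y_{j_2}+y_{j_3}+y_{j_4})\bigr)}{\prod_{j\ne k}\Gamma(iy_j-iy_k)}\,\frac{dy_1\cdots dy_7}{(2\pi)^7}\\
&=2^{-8-126a}\,\Gamma(2a)\Gamma(6a)\Gamma(8a)\Gamma(10a)\Gamma(12a)\Gamma(14a)\Gamma(18a).
\end{aligned}\tag{5.3}
$$

## References

[AAR] G. E. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge Univ. Press, 1999.

[BDP] C. Beem, T. Dimofte, S. Pasquetti, Holomorphic blocks in three dimensions, JHEP 12 (2014), 177.

[BV] M. Brion, M. Vergne, Arrangement of hyperplanes I. Rational functions and Jeffrey–Kirwan residue, Ann. Sci. ENS 32 (1999).

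[BZ] F. Benini, A. Zaffaroni, A topologically twisted index for three-dimensional supersymmetric theories, JHEP 07 (2015), 127.

[CCP] C. Closset, S. Cremonesi, D. S. Park, The equivariant A-twist and gauged linear sigma models on the two-sphere, JHEP 06 (2015), 076.

[CSS] C. Csáki, M. Schmaltz, W. Skiba, Confinement in N=1 SUSY gauge theories and model building tools, Phys. Rev. D 55 (1997).

[EG] D. Edidin, W. Graham, Equivariant intersection theory, Invent. Math. 131 (1998); Localization in equivariant intersection theory and the Bott residue formula, Amer. J. Math. 120 (1998).

[ES] G. Ellingsrud, S. A. Strømme, On the Chow ring of a geometric quotient, Ann. of Math. 130 (1989).

[Gus1] R. A. Gustafson, Some q-beta and Mellin–Barnes integrals with many parameters associated to the classical groups, SIAM J. Math. Anal. 23 (1992).

[Gus2] R. A. Gustafson, Some q-beta and Mellin–Barnes integrals on compact Lie groups and Lie algebras, Trans. AMS 341 (1994).

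[Hor] K. Hori, Duality in two-dimensional (2,2) supersymmetric non-abelian gauge theories, JHEP 10 (2013), 121.

[HR] K. Hori, M. Romo, Exact results in two-dimensional (2,2) supersymmetric gauge theories with boundary, arXiv:1308.2438.

[Ito] M. Ito, Askey–Wilson type integrals associated with root systems, Ramanujan J. 12 (2006).

[Kem] G. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978).

[Kim] T. Kimura, Determinantal formulas for Sklyanin–Whittaker integrals, arXiv:2603.12438.

[Kno] F. Knop, Über die Glattheit von Quotientenabbildungen, Manuscripta Math. 56 (1986).

[Kos] B. Kostant, On the existence and irreducibility of certain series of representations, in *Lie Groups and Their Representations*, Halsted, 1975.

[KR] B. Kostant, S. Rallis, Orbits and representations associated with symmetric spaces, Amer. J. Math. 93 (1971).

[Lit] P. Littelmann, Koreguläre und äquidimensionale Darstellungen, J. Algebra 123 (1989).

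[LSS] A. Linshaw, G. Schwarz, B. Song, Jet schemes and invariant theory, Ann. Inst. Fourier 65 (2015).

[Mac] I. G. Macdonald, Some conjectures for root systems, SIAM J. Math. Anal. 13 (1982).

[Ner] Yu. A. Neretin, Beta-integrals and finite orthogonal systems of Wilson polynomials, Sb. Math. 193 (2002).

[Opd] E. M. Opdam, Some applications of hypergeometric shift operators, Invent. Math. 98 (1989).

[PV] V. L. Popov, E. B. Vinberg, Invariant theory, in *Algebraic Geometry IV*, Encyclopaedia Math. Sci. 55, Springer, 1994.

[Sch] G. W. Schwarz, Representations of simple Lie groups with regular rings of invariants, Invent. Math. 49 (1978).

[SV] V. P. Spiridonov, G. S. Vartanov, Elliptic hypergeometry of supersymmetric dualities, Comm. Math. Phys. 304 (2011).
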